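# The Decidability Frontier For Separation Logic With Inductive Definitions and Order Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entailments between Separation Logic formulas whose inductive rules are progressing, connected and established, and may constrain locations by the order and the congruences of the integers. This problem is undecidable, and we determine exactly which left-hand sides are responsible. View a heap as a graph whose edges are the pointers and the pairs of consecutive allocated locations. (i) For every formula $\phi$, the entailments with left-hand side $\phi$ are decidable if the models of $\phi$ have bounded tree width, and $\Pi^0_1$-complete otherwise. A single procedure handles all the decidable cases, without being given the bound. (ii) Given a set of rules, one can decide whether entailment is decidable for left-hand sides built on these rules. This second classification also holds for the order alone. The proof of (i) rests on a new grid theorem for trees with order constraints.

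## 1 Introduction

Separation Logic (SL) [11, 21] describes the memory of a program by splitting it into disjoint parts. Unbounded data structures are specified by predicates that the user defines through inductive rules, and verification relies on checking entailments between formulas containing such predicates. For arbitrary rules this is undecidable [3]. Iosif, Rogalewicz and Simacek [10] obtained decidability for rules that are *progressing*, *connected* and *established*, and the problem is then 2-EXPTIME-complete [19, 7]. These results concern shapes only, whereas the invariant of a sorted list or of a search tree concerns an order.

Echenim and Peltier proved that adding the order of the integers destroys decidability [9]. They also gave a sequent calculus with theory reasoning [8], which is complete if infinite proofs are allowed. It yields a decision procedure when the theory is reduced to equality, or when the predicates of the left-hand side are not recursive. They ask for further terminating classes with a nonempty theory. Other approaches to heaps with data prescribe the form of the predicates [20, 25, 14] or of the data constraints [16]. None of these works says where decidability ends.

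In the present paper we locate this boundary in terms of the left-hand side. The right-hand side is always arbitrary, and may use its own rules. As in [8], the theory constrains locations. We take the integers with their order and congruences, and we call a formula *bounded* if its heaps, with consecutive allocated locations joined by an edge, have bounded tree width. Our results are the following.

1. One procedure decides every entailment whose left-hand side is bounded (Theorem 9). This covers the non-recursive case of [8], separating conjunctions of sorted lists, and binary search trees.
2. If $\phi$ is *any* unbounded formula, the entailments with left-hand side $\phi$ are $\Pi^0_1$-complete (Theorem 22). So every left-hand side for which some decision procedure exists is handled by ours. For instance, one search tree is decidable, and two search trees over the same range are not.
3. For sets of rules, the boundary is a decidable condition: only boundedly many disjoint pointers may cross any given integer (Theorem 24). This result needs no congruences.

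The first result follows the tree-width method of [10, 15]. Its new ingredient is a way of finding the bound.

The second result is the main one. Seese's theorem [23] shows that unbounded tree width makes monadic second-order logic (MSO) undecidable, but a right-hand side is much weaker than MSO. As in [18, 9], it can guess an error and check it by remembering finitely many locations. It has no evident way to follow the long subdivided edges of an arbitrary grid minor. We therefore prove that the locations can be reordered so that a grid of a verifiable form appears (Theorem 13).

For lists, our graph is the incidence graph of a permutation [1]. Theorem 13 is then related to the long path property of Jelínek, Opler and Pekárek [12], where cycles are unwound into long paths much as in Lemma 19 below. We use congruences to label cells, just as Kreutzer [13] uses colourings in lower bounds for MSO. Boundedness of tree width for inductive definitions without order is studied in [4].

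## 2 Preliminaries

### 2.1 Syntax and Semantics

Locations are integers, and $\kappa$ is the number of fields of a record. The *theory atoms* are $x\approx y$, $x\not\approx y$, $x<y$, $x\le y$ and the congruences $x\equiv_m r$, where $m\ge1$ and $r$ are integer constants. A *symbolic heap* is a formula $\exists\mathbf z.\,\gamma$, where $\gamma$ is a separating conjunction of points-to atoms $x\mapsto(y_1,\dots,y_\kappa)$, predicate atoms and theory atoms. A *formula* is a finite disjunction of symbolic heaps.

A structure consists of a store $\mathfrak s$, not necessarily injective, and a heap $\mathfrak h$, which is a finite partial function from $\mathbb Z$ to $\mathbb Z^\kappa$. The elements of $\mathrm{dom}(\mathfrak h)$ are the *cells*. A *pointer* is a pair of cells such that the second is a field of the first.

Satisfaction is defined as in [8]. A points-to atom describes a heap with one cell. A theory atom holds if it is true and the heap is empty. The connective $*$ splits the heap. A predicate atom holds if the body of one of its rules does.

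### 2.2 Inductive Rules

Every rule has the form
$$p(x_1,\dots,x_n)\Leftarrow\exists\mathbf u.\ x_1\mapsto(y_1,\dots,y_\kappa)*\gamma,$$
where $\gamma$ consists of predicate and theory atoms (*progress*), and the first argument of each predicate atom in $\gamma$ is one of the $y_i$ (*connectivity*). We also require *establishment*: in every predicate-free unfolding of an atom, each existential variable is connected by a possibly empty chain of equations to the left-hand side of a points-to atom.

A formula always comes with a finite set of such rules. We write $\mathrm{Ent}(\phi)$ for the problem of deciding, given $\psi$ and its rules, whether $\phi\models\psi$.

### 2.3 Tree Width

**Definition 1.** The graph $G(\mathfrak h)$ has the cells as vertices. Its edges are the pointers and the pairs of cells with no cell strictly between them. A formula is *bounded* if the graphs $G(\mathfrak h)$ of its models have bounded tree width.

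**Proposition 2.** Let a graph consist of a tree of degree at most $b$ and of extra edges. If each tree edge separates the ends of at most $c$ extra edges, then the tree width is at most $2bc+1$.

*Proof.* Root the tree. Put in the bag of $v$ the vertex $v$, its parent, and the ends of all extra edges whose tree path contains $v$. ∎

**Example 3.** Binary search trees are defined by
$$\mathtt{bst}(x,u,v)\Leftarrow\exists y,z.\ x\mapsto(y,z)*u<x*x<v*\mathtt{bst}(y,u,x)*\mathtt{bst}(z,x,v)$$
and three more rules, in which one or both calls are dropped and the corresponding fields contain $x$. Each subtree is an interval of cells, so $\mathtt{bst}(x,u,v)$ is bounded by Proposition 2. So is $\mathtt{bst}(x,u,v)*\mathtt{bst}(x',v,v')$.

In contrast, $\mathtt{bst}(x,u,v)*\mathtt{bst}(x',u,v)$ is unbounded. Let each tree be one long branch $a_1,b_1,a_2,b_2,\dots$ with $a_1<a_2<\dots<b_2<b_1$. Interleave the $a_i$ of the two trees in step, and their $b_i$ with an offset of $n$. Contracting edges gives a path in which vertices at distance $n$ are adjacent, and this graph contains the $n\times n$ grid.

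Besides the theorems of Menger, Dilworth and Erdős–Szekeres, we use the following results.

- **(K1)** [6] Given $d$ and an MSO sentence, one can decide whether the sentence has a finite model of tree width at most $d$. For a formula with a free set variable $X$, one can also decide whether $|X|$ is bounded over these models.
- **(K2)** [22] There is a computable $f$ such that every graph of tree width at least $f(r)$ has the $r\times r$ grid as a minor.
- **(K3)** [2] Consider a family of subgraphs of a tree, each with at most $d$ components. If at most $\nu$ members are pairwise disjoint, then some set of at most $2d^2\nu$ vertices meets all members.

## 3 Constraint Trees

An unfolding compares only a few locations at each rule application. The next definition isolates this property.

**Definition 4.** A *constraint tree of order $b$* consists of a finite tree $T$ of degree at most $b$ on a vertex set $V$, a linear order $<$ on $V$, and a *bag* $\beta(v)\subseteq V$ of size at most $b$ for each vertex $v$. We require that $v\in\beta(v)$ and that, for each $x$, the vertices whose bags contain $x$ form a subtree.

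We write $L$ for the path that visits $V$ in increasing order. The *tree width* of the constraint tree is that of $T\cup L$. A *reordering* is a linear order on $V$ that agrees with $<$ on every bag. The *pins* of an edge $uv$ of $T$ are the elements of $\beta(u)\cap\beta(v)$.

Let $\prec$ be the partial order generated by the restrictions of $<$ to the bags. The reorderings are its linear extensions. The words *comparable*, *chain* and *antichain* refer to $\prec$.

**Proposition 5.** If $x\prec y$ and an edge $e$ of $T$ separates $x$ from $y$, then $x\le z\le y$ for some pin $z$ of $e$.

*Proof.* Take an increasing sequence from $x$ to $y$ whose consecutive members share a bag. Some two consecutive members, say in $\beta(v)$, are separated by $e$. One of them is separated from $v$, and is therefore a pin. ∎

**Lemma 6.** Every constraint tree of order $b$ has a reordering of tree width at most $2b(4b+2)+1$.

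*Proof.* Root $T$ and visit it in preorder, building a list. At $v$, the elements of $\beta(v)$ that are already listed belong to the bag of the parent, so they are correctly ordered. Insert the others in increasing order. Each goes immediately after its predecessor in $\beta(v)$, or at the front if it has none. The result is a reordering.

Consider the elements inserted while visiting the subtree $T_v$ rooted at $v$. Each is inserted after another such element, after an element of the parent's bag, or at the front. They therefore form at most $b+1$ intervals, and later insertions do not split these intervals. They all lie in $T_v$, and the remaining vertices of $T_v$ belong to the parent's bag. So $T_v$ is a union of at most $2b+1$ intervals, and Proposition 2 applies with $c=4b+2$. ∎

A *derivation* of a model of $\phi$ consists of a disjunct of $\phi$, a complete unfolding of it, and values of the variables that witness satisfaction. The free variables of $\phi$ and the existential variables of the disjunct are called *global*, and so are their values. Let $g$ bound their number.

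Each cell is allocated by one rule application or by one points-to atom of the disjunct. By connectivity, the calls form a forest on the cells in which parents point to their children and roots are global. The *variables of a cell* are those of the rule applied there. Two variables are *linked* if a chain of parameter passings and equations connects them. By establishment, every variable is linked to a global variable or to the first parameter of a cell.

Let $V$ consist of the cells and the global locations, with the order of $\mathbb Z$. Turn the forest into a tree $T$ by adding a path through the roots and the unallocated global locations. Let $\beta(v)$ consist of the global locations and the values of the variables of $v$, if it has any.

**Lemma 7.** There is $b$, computable from $\phi$, with the following properties.

1. Every derivation yields a constraint tree of order $b$.
2. If this constraint tree has tree width $d$, then $G(\mathfrak h)$ has tree width less than $b(d+1)$.
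3. Let $m$ be a common multiple of the moduli in $\phi$ and its rules. Any map $V\to\mathbb Z$ that is strictly increasing for some reordering and preserves residues modulo $m$ sends the model to a model of $\phi$.

*Proof.* (1) Degrees and bag sizes are clearly bounded. Global locations lie in every bag. If a variable has a non-global value $x$, then it is linked to the first parameter of the cell $x$. The linking chain follows edges of $T$, through cells whose bags contain $x$.

(2) In a tree decomposition of $T\cup L$, replace each vertex $v$ by the elements of $\beta(v)$. By (1), the result is a tree decomposition, and it covers the pointers as well as $L$. The graph $G(\mathfrak h)$ is a minor of the graph it decomposes.

(3) The arguments of each theory atom lie in a common bag, so the atom remains true. ∎

By the Chinese remainder theorem, every reordering can be realized as in (3), with arbitrary prescribed residues modulo any $q$ coprime to $m$.

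## 4 The Decision Procedure

A *window* of a structure is a finite interval of $\mathbb Z$ that contains the locations occurring in the heap and the values of the free variables under consideration. It is equipped with the successor relation, residue predicates, the $\kappa$ field relations, and constants for the free variables. It has *margin* $t$ if none of these locations is among its $t$ first or $t$ last elements. Being isomorphic to a window with margin $t$ is an MSO property.

**Lemma 8.** From a formula $\psi$ one can compute $t$ and an MSO sentence that holds in a window with margin $t$ iff the structure satisfies $\psi$.

*Proof.* We adapt the translation of [10]. Let $m$ be a common multiple of the moduli, and let $\psi$ have $d$ existential variables outside its rules. Witnesses lying beyond the extreme relevant locations can be moved to within distance $dm$ of them, preserving order and residues. So with $t=dm$ these variables may range over the window.

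The sentence chooses a disjunct and assigns to each cell a rule or a points-to atom of the disjunct. By connectivity, each call designates the field that holds the cell where it is unfolded. The sentence requires these designations to form a forest that covers each cell once, has the prescribed roots, and respects predicate symbols.

Linking is a transitive closure on pairs of a cell and a variable name, so it is MSO-definable. Say that a variable denotes $\ell$ if it is linked to the first parameter of the cell $\ell$, or to a global variable with value $\ell$. The sentence requires that each variable denote exactly one location, and that all points-to and theory atoms hold of the denoted locations. The order is definable from the successor. ∎

**Theorem 9 (Termination).** There is a procedure that, given $\phi$ and $\psi$, terminates iff $\phi$ is bounded, and then decides whether $\phi\models\psi$.

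*Proof.* If $G(\mathfrak h)$ has tree width $d$ for a model of $\phi$, then its windows have tree width at most $d+g+2$. Indeed, after the unallocated global locations are removed, a window is a subgraph of $G(\mathfrak h)$ extended with paths parallel to some edges and with two pendant paths.

By Lemmas 6 and 7, we can compute $d_0$ such that every derivation has a reordering for which $G(\mathfrak h)$ has tree width less than $d_0$. For $r=1,2,\dots$, let $d=\max(d_0,f(r))$. Using (K1) and Lemma 8, ask whether some model of $\phi$ has a window of tree width at most $d+g+3$ while $G(\mathfrak h)$ has the $r\times r$ grid as a minor. If $\phi$ is bounded, the answer is negative for large $r$.

Conversely, suppose that the answer is negative. We claim that every model has tree width less than $d$. Otherwise, take a derivation of a model of tree width at least $d$. Any two linear extensions of $\prec$ are connected, through linear extensions, by transpositions of adjacent elements. A transposition changes the tree width by at most $2$, since the two graphs coincide once the transposed vertices are removed. On the way to the reordering of Lemma 6, we therefore meet a model of tree width $d$ or $d+1$. By (K2), this model gives a positive answer, a contradiction.

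It remains to ask, again by (K1), whether some window of tree width at most $d+g+2$, with a sufficient margin, satisfies $\phi$ and not $\psi$. ∎

Lemma 8 also shows that countermodels can be enumerated. Hence entailment is always in $\Pi^0_1$.

## 5 Tests

We now describe properties whose failure can be expressed by a right-hand side. They resemble the universal formulas of STRAND [16].

**Definition 10.** A *test* for $\phi$ is a condition $\forall\mathbf x.\,\theta$, where $\mathbf x$ ranges over cells and $\theta$ is an MSO formula whose quantifiers range over cells and sets of cells. The formula $\theta$ may use the field relations, residue predicates, and the unary predicates "${}<z$" and "${}=z$", where $z$ is in $\mathbf x$ or is free in $\phi$.

Two cells quantified inside $\theta$ cannot be compared. Tests are closed under conjunction. They may also use *terms* $\min S$ and $\max S$, where $S$ is a set of cells defined by such an MSO formula from variables and earlier terms. To eliminate a term, add a universal variable $y$ and the premise that $y$ is the required extremum of $S$ if $S$ is nonempty. In particular, a field of $x$ is a term, and so are the successor and the predecessor of $x$ in a definable set.

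**Lemma 11.** From $\phi$ and a test, one can construct a formula $\psi$ such that a model of $\phi$ satisfies $\psi$ iff it fails the test. The only congruences in $\psi$ and its rules are those needed for $\phi$ and the test.

*Proof.* We treat each disjunct of $\phi$ separately. The *profile* of a cell records the residues used by the test, and how the cell compares with each variable of $\mathbf x$ and each global variable. Add a root to the forest of a derivation, and label each cell by its rule and its profile.

The pointers are MSO-definable in this labelled tree. A field of $v$ equals $u$ iff the corresponding variable is linked to the first parameter of $u$, or to a global variable that equals $u$ according to the profile of $u$. So some computable tree automaton [24] accepts exactly when each variable of $\mathbf x$ equals one cell and $\theta$ is false.

Index the predicates by the states of this automaton, and give them $\mathbf x$ and the global variables as extra parameters. For each rule, profile and matching transition, create a copy of the rule with theory atoms stating that its first parameter has this profile. Progress, connectivity and establishment are preserved. Treat the disjunct in the same way, using the accepting transitions at the root, and quantify $\mathbf x$ existentially. The derivations of the resulting formula are exactly the accepted derivations of $\phi$ with correct profiles. ∎

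## 6 Cascades

**Definition 12.** A *layout* in a constraint tree consists of pairwise disjoint subtrees $Z_1,\dots,Z_n$ of $T$, called *zones*, and a subset $W$ of their union. Its *graph* has the vertices of the zones and two kinds of edges:

- the edges of $T$ inside a zone;
- the pairs of consecutive elements of $W$ that lie in the same zone or in zones with adjacent indices.

The layout is an *$n$-cascade* if its graph contains $n$ disjoint paths from $Z_1$ to $Z_n$.

If a layout has at least $n$ disjoint paths from its first zone to its last, then any $n$ consecutive zones form an $n$-cascade, with $W$ restricted to them.

**Theorem 13.** For all $b$ and $n$ there is $N$ such that every constraint tree of order $b$ and tree width at least $N$ has a reordering with an $n$-cascade.

The rest of this section proves the theorem. We work in an ultrapower, which spares us a long hierarchy of constants.

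### 6.1 The Setting

Suppose that the theorem fails for some $b,n\ge2$. Take a non-principal ultrapower, indexed by $\mathbb N$, of the hereditarily finite sets. It contains a constraint tree of order $b$ and of nonstandard tree width, none of whose internal reorderings has an $n$-cascade. Theorems about finite objects transfer to internal objects. The ultrapower is countably saturated: countably many first-order conditions are jointly satisfiable whenever any finitely many of them are [5].

Let $M$ be a countable elementary substructure containing the constraint tree. We call the objects in $M$ *fixed*, and the vertices outside $M$ *generic*. In this section, *finite* means of standard cardinality, and an internal set that is not finite is *large*. We use three standard facts.

- An object whose existence is a first-order statement with fixed parameters can be chosen fixed.
- The elements of a finite fixed set are fixed.
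- Large sets are uncountable.

A *piece* of $T$ or of $L$ is a component obtained by deleting finitely many fixed edges.

**Lemma 14.** Let $S$ be $T$ or $L$. Consider finitely many large families, possibly equal, each consisting of pairwise disjoint paths of $S$. They can be shrunk to large families lying in pairwise disjoint subtrees of $S$. If the families are fixed, these subtrees can be taken to be pieces.

*Proof.* It suffices to separate two families $F$ and $F'$ by an edge, and to repeat. Mark one vertex on each path of $F$. As degrees are at most $b$, some edge leaves at least $(|F|-1)/b$ marks on each side. It lies on at most one path of each family. Give $F'$ a side that contains at least half of its other paths, and give $F$ the opposite side. ∎

**Lemma 15.** The set $V$ is the union of finitely many fixed chains.

*Proof.* By Dilworth's theorem, it suffices to exclude a large antichain. If there is one, Lemma 14 gives disjoint subtrees $Z_1,\dots,Z_n$ and elements $x_{i,1},\dots,x_{i,n}$ of the antichain in each $Z_i$. Every linear order on an antichain extends to a reordering. Order the $x_{i,j}$ first by $j$ and then by $i$, and let $W$ be their set. This is an $n$-cascade. ∎

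### 6.2 Classes

Two generic vertices are *$T$-close* if the path between them in $T$ contains no fixed vertex. This is an equivalence relation, and we call its classes *$T$-classes*. We define *$L$-close* and *$L$-classes* in the same way.

Since degrees are finite, an edge with a fixed end is fixed. So two generic vertices are $T$-close iff no fixed edge of $T$ separates them. A piece of $T$ therefore contains or misses each $T$-class, and finitely many distinct $T$-classes lie in disjoint pieces. The same holds for $L$. The pins of a fixed edge are fixed.

Let $\tau$ be a $T$-class, and root $T$ at a vertex of $\tau$. The descendants of a fixed vertex, itself included, form a piece disjoint from $\tau$, which we call a *branch*. The branches cover $V\setminus\tau$, and any two are nested or disjoint.

Among any three fixed vertices, two have a common fixed ancestor, namely the median of the three. Hence $V\setminus\tau$ splits into at most two *sides*, each of which is the union of an increasing sequence of branches. A side and its complement are both convex: they contain the path between any two of their vertices.

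**Lemma 16.**

1. Each $L$-class meets finitely many $T$-classes.
2. If $\sigma$ is a side, no chain contains vertices $x_1<y_1<\dots<x_{b+1}<y_{b+1}$ with all $x_i\in\sigma$ and all $y_i\notin\sigma$.
3. Each $T$-class meets finitely many $L$-classes.

*Proof.* (1) By Proposition 5, two $L$-close vertices in different $T$-classes are incomparable. Apply Lemma 15.

(2) Some branch in $\sigma$ contains all the $x_i$. By Proposition 5, each of the disjoint intervals $[x_i,y_i]$ contains a pin of the edge that cuts off this branch. But an edge has at most $b$ pins.

(3) Otherwise, some fixed chain $C$ contains vertices of a class $\tau$ in infinitely many $L$-classes. Between any two of them lies a fixed vertex. The first vertex of $C$ from this one onwards is fixed too, so it lies strictly between them and belongs to a side of $\tau$. As there are at most two sides, this contradicts (2). ∎

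### 6.3 Walks and Routes

A *step* is a pair of vertices that are $T$-close or $L$-close. A *walk* is an internal sequence of generic vertices in which consecutive members form steps. A *route* is a finite walk.

**Lemma 17.** There is no fixed layout with $n$ zones, together with a walk meeting $Z_1$ and $Z_n$, such that the ends of each step are joined in the graph of the layout by a path of generic vertices.

*Proof.* The layout is not a cascade. By Menger's theorem, fewer than $n$ vertices separate $Z_1$ from $Z_n$, and we can choose them fixed. After they are removed, the ends of each step remain connected. By internal induction, the whole walk lies in one component, a contradiction. ∎

**Lemma 18.** There is a walk whose ends are not joined by any route.

*Proof.* We first show that routes from a given vertex reach only finitely many $T$-classes. A shortest route between two vertices alternates $T$-close and $L$-close steps, and steps of the same kind lie in different classes. Suppose that it contains $x_1,y_1,\dots,x_n,y_n$, where $x_i,y_i$ are $T$-close and $y_i,x_{i+1}$ are $L$-close. Choose disjoint pieces $Z_i\ni x_i$ of $T$ and disjoint pieces $J_i\ni y_i$ of $L$, and put
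$$W=\bigcup_{i<n}J_i\cap(Z_i\cup Z_{i+1}).$$
This layout contradicts Lemma 17. So shortest routes have bounded length, and the claim follows from Lemma 16 (1) and (3).

By (K2), the graph $T\cup L$ has a fixed grid minor with a large number of rows and columns. All but countably many rows and columns consist of generic vertices. Take a vertex $q$ on such a column, and a fixed set $X$ containing one vertex of each row.

For any standard $D$, Lemma 14 gives $D$ disjoint pieces of $T$, each containing a large part of $X$. Each of them thus contains a vertex on a generic row, and such a vertex is joined to $q$ by a walk. So walks from $q$ reach infinitely many $T$-classes. ∎

### 6.4 Ears

A *hub* of a fixed edge $e$ of $T$ is a maximal interval $K$ of $L$ that contains no pin of $e$. It is a piece of $L$. The edge $e$ splits it into two parts $A$ and $B$. By Proposition 5, no vertex of $A$ is comparable to a vertex of $B$. So every shuffle of $A$ and $B$ inside $K$ gives a reordering.

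A step *uses* the hub if it joins $A$ to $B$. Every step whose ends are separated by $e$ uses one of the finitely many hubs of $e$.

An *ear* is a route with both ends in $K$ and no other vertex in $K$. It is *crossing* if it joins $A$ to $B$ and is not a single step. It is an *$A$-ear* if both ends are in $A$ and are not $L$-close. We define *$B$-ears* likewise.

**Lemma 19.** No hub has a crossing ear, and no hub has both an $A$-ear and a $B$-ear.

*Proof.* We make many copies of the ears, and then shuffle $K$ so as to join these copies end to end.

*Copies.* Take an ear of one of the three kinds, shortest among those with its ends. An $L$-class that meets $K$ is contained in $K$. So the ear has the form $x_1,y_1,\dots,x_r,y_r$. The pairs $x_i,y_i$ lie in distinct $T$-classes, and the pairs $y_i,x_{i+1}$ lie in distinct $L$-classes outside $K$. Enclose these classes in disjoint pieces $Y_i$ of $T$ and in disjoint pieces $J_i$ of $L$ that miss $K$.

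After reversing the ear if necessary, choose fixed sets $X\ni x_1$ and $X'\ni y_r$ as follows. For a crossing ear, take $X=A$ and $X'=B$. For an $A$-ear, take the parts of $A$ below and above a fixed vertex lying between the two ends. For a $B$-ear, do the same in $B$.

A *copy* is a tuple $(x'_1,y'_1,\dots,x'_r,y'_r)$ with
$$x'_i,y'_i\in Y_i,\qquad y'_i,x'_{i+1}\in J_i,\qquad x'_1\in X,\qquad y'_r\in X'.$$
Its *support* consists of the $r$ paths of $T$ from $x'_i$ to $y'_i$, and the $r-1$ paths of $L$ from $y'_i$ to $x'_{i+1}$. View it as a subgraph of the tree obtained by joining disjoint copies of $T$ and $L$ by an edge. The family of supports is fixed, and the support of the ear contains no fixed vertex. So no finite set meets all supports. By (K3), there is a large family of copies with disjoint supports.

*Bundles.* Take any finite number of duplicates of this family. If two ears are given, take duplicates for both. Apply the separation of Lemma 14 to every two duplicates, and to each pair of coordinates among their $T$-paths, their $L$-paths and their ends (viewed in $L$). Then keep $n$ copies in each duplicate, and call the result a *bundle*. The first ends of a bundle form its *first port*, and the last ends form its *last port*.

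For each bundle and each $i$, consider the subtree spanned by the $i$-th $T$-paths of the bundle. All these subtrees are pairwise disjoint. All the $L$-paths are pairwise disjoint and lie outside $K$. Distinct ports in $A$ span disjoint intervals, so these ports are linearly ordered, and likewise in $B$.

By the Erdős–Szekeres theorem, we can select for each ear bundles $F_t$, with $t\in\{\pm1,\dots,\pm n\}$, whose first ports increase with $t$ and whose last ports vary monotonically with $t$.

*Joining.* We use two partial maps on the indices. The first is increasing and sends $t$ to $t+1$ for $t>0$. The second is decreasing, and sends $t$ to $-t$ and $-t$ to $t+1$ for $t>0$. Under either map, the orbit of $1$ has at least $n$ elements. Below, $\mu$ is one of these maps and $t$ runs along this orbit.

- For a crossing ear, join the last port of $F_t$ to the first port of $F_{\mu(t)}$. Take $\mu$ increasing iff the last ports increase.
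- For an $A$-ear with bundles $F_t$ and a $B$-ear with bundles $F'_t$, join the first ports of $F_t$ and $F'_t$. Also join the last port of $F'_t$ to the last port of $F_{\mu(t)}$. Take $\mu$ increasing iff the two sequences of last ports vary in the same direction.

In the second case, first ports precede last ports in both $A$ and $B$. So in both cases the joins between ports of $A$ and ports of $B$ preserve the order. Match the vertices of joined ports in increasing order. This gives a monotone partial matching between $A$ and $B$, and some shuffle makes all matched vertices adjacent.

In this reordering, let $W$ consist of the matched vertices and the ends of the $L$-paths of the bundles used. The copies concatenate into $n$ disjoint paths, which traverse at least $n$ of the spanned subtrees in the same order. Each passage to the next subtree joins consecutive elements of $W$. Taking these subtrees as zones gives an $n$-cascade, a contradiction. ∎

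### 6.5 Proof of Theorem 13

Enumerate the fixed edges of $T$ as $e_1,e_2,\dots$. List the hubs of $e_1$, then those of $e_2$, and so on, as $h_1,h_2,\dots$. A walk is *$j$-free* if it uses none of $h_1,\dots,h_j$. It is *$j$-bad* if it is $j$-free and no $j$-free route joins its ends. Lemma 18 provides a $0$-bad walk.

**Lemma 20.** If $\pi$ is $j$-bad, then there is a $(j+1)$-bad walk all of whose vertices lie on $\pi$.

*Proof.* Suppose not. Let $h=h_{j+1}$ be a hub of $e$, with interval $K$ and parts $A,B$. Cut $\pi$ at the steps that use $h$. The resulting segments are $(j+1)$-free, so by assumption the ends of each are joined by a route that does not use $h$. Call a segment *inner* if it is neither the first nor the last. Both ends of an inner segment lie in $K$.

Take the route associated with an inner segment, and cut it into ears at its vertices in $K$. None of them joins $A$ to $B$, since it would use $h$ or be a crossing ear. So the ends of the segment lie in the same part. If they are not $L$-close, then one of these ears is an $A$-ear or a $B$-ear, according to this part. By Lemma 19, we may therefore assume that every inner segment with ends in $B$ has $L$-close ends.

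Replace each such segment, together with its two neighbouring steps, by one step between two $L$-close vertices of $A$. This operation is internal. The new steps use no hub of $e$, since their ends are not separated by $e$. They use no hub of an earlier edge either, since $\pi$ lies on one side of each earlier edge.

The new walk is thus $j$-free, has the same ends as $\pi$, and uses $h$ at most twice. Cutting it at these steps leaves at most three $(j+1)$-free walks. By assumption, each can be replaced by a $(j+1)$-free route. This gives a $j$-free route between the ends of $\pi$, a contradiction. ∎

We obtain $j$-bad walks $\pi_j$ for all $j$, with decreasing vertex sets. Let $U_i$ be the component of $T-\{e_1,\dots,e_i\}$ that contains $\pi_j$ for all large $j$. By saturation, $\tau=\bigcap_iU_i$ is nonempty. It contains no fixed vertex, since otherwise some $U_i$ would be reduced to that vertex. Hence $\tau$ is a $T$-class.

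**Claim.** For each side $\sigma$ of $\tau$ and all large $i$, no vertex of $U_i\cap\sigma$ is $L$-close to a vertex of $U_i\setminus\sigma$.

Otherwise, choose such a pair $x_i\in U_i\cap\sigma$, $y_i\in U_i\setminus\sigma$ for each $i$. Every $T$-class other than $\tau$ eventually misses $U_i$. So, by Lemma 16 (1), each $L$-class contains finitely many pairs. After passing to a subsequence, the pairs lie in distinct $L$-classes and are monotone, say increasing; the other case is symmetric. We may also assume that all $x_i$ lie in one fixed chain $C$, and all $y_i$ in one fixed chain $C'$.

By Lemma 16 (2), after dropping finitely many pairs, the vertices of $C$ between any two $x_i$ lie in $\sigma$, and the vertices of $C'$ between any two $y_i$ lie outside $\sigma$. Take a fixed vertex $z_0$ between the first two pairs. Call $z\ge z_0$ *good* if some edge of $T$ separates $C\cap[z_0,z]$ from $C'\cap[z_0,z]$.

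Since $\sigma$ and its complement are convex, $\max(x_i,y_i)$ is good for every pair after the first. The greatest good vertex is fixed, so we can choose a fixed edge witnessing that it is good. This edge separates $x_i$ from $y_i$ for all these pairs. But for large $i$ it is not an edge of $U_i$, which contains both vertices. This contradiction proves the claim.

Choose $U=U_i$ satisfying the claim for all sides, and a walk $\pi=\pi_j$ inside $U$. The ends of $\pi$ are not $T$-close, so $\pi$ has a vertex in some side $\sigma$, hence in some branch $B_1\subseteq\sigma$. Also, $\pi$ meets every $U_{i'}$, so it is contained in no branch.

For each branch $B\subseteq\sigma$ there is a branch $B'$, with $B\subseteq B'\subseteq\sigma$, such that no vertex of $U\cap B$ is $L$-close to a vertex of $U\setminus B'$. Otherwise, saturation would give $x\in U\cap B$ and $y\in U\setminus\sigma$ with no fixed vertex in the interval they span, contrary to the claim. Starting from $B_1$, choose $B_2,\dots,B_{n-1}$ successively in this way, and put
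$$Z_1=U\cap B_1,\qquad Z_k=U\cap(B_k\setminus B_{k-1})\ \ (1<k<n),\qquad Z_n=U\setminus B_{n-1},\qquad W=U.$$

The zones are intersections of pieces, so this is a fixed layout. In $U$, vertices that are $T$-close lie in the same zone, and vertices that are $L$-close lie in the same zone or in adjacent zones. So the ends of each step of $\pi$ are joined in the graph of the layout by a path of generic vertices. As $\pi$ meets $Z_1$ and $Z_n$, this contradicts Lemma 17. Theorem 13 is proved. ∎

## 7 The Dichotomies

Call a word $w_0\#w_1\#\cdots\#w_k$, with *blocks* $w_t\in\{\mathtt i,\mathtt o\}^*$, *balanced* if, for every $t<k$, the number of letters $\mathtt o$ in $w_t$ equals the number of letters $\mathtt i$ in $w_{t+1}$.

**Proposition 21.** From a two-counter machine one can compute a regular language $R$ that contains a balanced word iff the machine halts. In every word of $R$ we have $k\ge1$, $w_0=\mathtt o$ and $w_k\in\mathtt i^+$.

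*Proof.* Following Minsky [17], encode the counters by the number $2^{c_1}3^{c_2}$. Let $p$ be the prime of a counter. Represent an increment by a block in $(\mathtt i\mathtt o^p)^+$, a decrement by a block in $(\mathtt i^p\mathtt o)^+$, and a successful zero test by a block $(\mathtt i\mathtt o)^s$ with $s$ not divisible by $p$. Let $R$ require the inner blocks to follow a path from the initial state to the halting state. ∎

### 7.1 A Fixed Left-Hand Side

**Theorem 22 (Dichotomy).** For every formula $\phi$, the problem $\mathrm{Ent}(\phi)$ is decidable if $\phi$ is bounded, and $\Pi^0_1$-complete otherwise.

*Proof.* By Theorem 9, only hardness remains. Let $\phi$ be unbounded, and take a deterministic automaton for a language $R$ as in Proposition 21. By Lemma 11, it suffices to construct a test that some model of $\phi$ passes iff $R$ contains a balanced word.

*Labels.* The residue of a cell modulo a large prime $q$, chosen not to divide $m$, encodes a *label*. The label says whether the cell is *active* and whether it belongs to a set $W$. A cell has $\kappa+1$ *slots*, each standing for an edge: its fields, and the pair it forms with its successor in $W$. The label also gives:

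- which fields are *zone edges*, and whether the last slot is a *bridge*;
- which of these zone edges and bridges are *arrows*, and their directions;
- a *colour* in $\{0,1\}$, and flags *source*, *sink* and *exit*;
- a *tag*, made of a phase in $\mathbb Z/3$, a letter, a parity in $\{0,1\}$, a state, and flags *first* and *last*.

*The test.* We require the following.

1. Zone edges and bridges join distinct active cells. The *zones* are the components formed by the active cells and the zone edges. Tags are constant on zones.
2. A bridge whose ends have the same phase lies inside a zone. Any other bridge is called *forward* and is directed from phase $c$ to phase $c+1$. Two forward bridges start in the same zone iff they end in the same zone. The exits are the cells where forward bridges start.
3. There is a first zone, and no forward bridge ends in a first zone. A zone is last iff it has no exit. A first zone has parity $0$ and the state reached by reading its letter. Along a forward bridge, the state is updated by the letter of the target, and the parity flips iff this letter is $\#$. Last zones have accepting states.
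4. Each cell has at most one incoming and at most one outgoing arrow, and arrows preserve colours. The sources are the cells with only an outgoing arrow, and the sinks are those with only an incoming arrow.
5. Consider a zone of parity $\varepsilon$. If its letter is $\mathtt o$, it has no sink and exactly one source, of colour $\varepsilon$. If its letter is $\mathtt i$, it has no source and exactly one sink, of colour $1-\varepsilon$. If its letter is $\#$, it has neither, and all its cells have colour $1-\varepsilon$.

Zones are MSO-definable from pointers and labels. The conditions that refer to the order involve at most two cells, together with their successors and predecessors in $W$, which are terms. Hence these conditions form a test.

*A model passing the test gives a balanced word.* Follow forward bridges from a first zone. By (2) and (3), we obtain a sequence of distinct zones that ends in a last zone and spells a word $w_0\#\cdots\#w_k\in R$. Every bridge touching one of these zones stays in it or leads to a neighbour in the sequence. The zones of $w_t$, and the separator before them, have parity $t\bmod2$.

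By (4), the arrows form disjoint paths and cycles. Let $t<k$. A path of colour $t\bmod2$ cannot enter the separators around $w_t\#w_{t+1}$. Inside this factor, the sources of that colour correspond to the letters $\mathtt o$ of $w_t$, and the sinks of that colour to the letters $\mathtt i$ of $w_{t+1}$. So the word is balanced.

*A balanced word gives a model passing the test.* Let the word have length $n$. By Lemma 7 (2), the constraint trees of the derivations of $\phi$ have unbounded tree width. By Theorem 13, one of them has a reordering with a $(g+1)(n+1)$-cascade. Some $n$ consecutive zones contain no global location. They form an $n$-cascade whose vertices are cells and whose tree edges are pointers.

Mark these zones and the set $W$, and take as bridges all the $W$-edges of the layout. Give the $s$-th zone the phase $s\bmod3$ and the $s$-th letter of the word, and complete the tags as in (3). Consecutive zones are joined by a bridge, since the paths of the cascade cross them all.

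For each $t<k$, pair the letters $\mathtt o$ of $w_t$ with the letters $\mathtt i$ of $w_{t+1}$. There are at most $n$ pairs in all, so each can be given its own path of the cascade. For a pair of positions $s<s'$, keep the portion of its path between the last visit to $Z_s$ preceding the first visit to $Z_{s'}$, and that first visit. This portion stays in $Z_s,\dots,Z_{s'}$. Turn it into arrows of colour $t\bmod2$.

Colour the remaining cells as (5) requires and set the flags. All five conditions now hold. By Lemma 7 (3), the reordering and the labels are realized by a model of $\phi$. ∎

In particular, entailment is undecidable for the fixed left-hand side $\mathtt{bst}(x,u,v)*\mathtt{bst}(x',u,v)$ of Example 3.

### 7.2 A Fixed Set of Rules

**Definition 23.** A pointer *crosses* an integer $z$ if one of its ends is at most $z$ and the other is greater than $z$. A set of rules is *almost sorted* if there is $c$ such that, in every model of a predicate atom, at most $c$ pairwise disjoint pointers cross any given integer.

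Non-recursive rules are almost sorted. So are the rules for sorted singly or doubly linked lists, and for skip lists with a fixed number of levels.

**Theorem 24.** Let $\mathcal R$ be a set of rules.

1. It is decidable whether $\mathcal R$ is almost sorted.
2. If it is, entailment is decidable for all left-hand sides built on $\mathcal R$.
3. Otherwise, this problem is $\Pi^0_1$-complete, even if right-hand sides use no congruences other than those of $\mathcal R$.

*Proof.* (1) For each predicate $p$, consider the formula $p(\mathbf x)*z\approx z$. Since $z$ is global, reorderings preserve the set of pointers that cross it. By Lemmas 6 and 7, we may restrict attention to windows of a computable tree width. It is MSO-expressible that $X$ is the set of origins of pairwise disjoint pointers crossing $z$. By (K1), we can decide whether $|X|$ is bounded.

(2) The forest of a derivation has bounded degree and a bounded number of components, and its edges are pointers. So boundedly many edges of $T$ cross any integer. Proposition 2, applied with $L$ as the tree, and Lemma 7 (2) show that every formula built on $\mathcal R$ is bounded. Apply Theorem 9.

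(3) By the pigeonhole principle, there are a predicate $p$ and a field $j$ with the following property. For every $k$, some model $H_k$ of $p(\mathbf x)$ has cells $a_1<\dots<a_k$ whose $j$-th fields are distinct cells $b_1,\dots,b_k$, and an integer separates all the $a_l$ from all the $b_l$.

Take $R$ as in Proposition 21, and let $\Sigma$ be the set of pairs of a letter and a state of its automaton. Let $\phi$ be the separating conjunction of $z\approx z$ and of atoms $p(\mathbf x_c)$ on disjoint variables, for $c\in\Sigma\cup\{1,2\}$. Say that a cell *belongs to copy $c$* if it is reachable by pointers from the first variable of $\mathbf x_c$. This is MSO-definable.

The test first requires that no cell belong to two copies. The cells below $z$ that belong to copies in $\Sigma$ then spell a word over $\Sigma$. The test requires this word to be an accepting run, which is a condition on its first cell, its last cell and its consecutive cells.

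Let $P$ be the set of its cells carrying $\mathtt o$ or $\#$, except the last $\#$. Let $P'$ be the set of those carrying $\mathtt i$ or $\#$, except the first $\#$. The word is balanced iff $P$ and $P'$ have the same size and carry $\#$ at the same ranks.

Let $\mathrm{next}_c(x)$ be the least cell of copy $c$ above $x$, and let $\mathrm{fd}(x)$ be the $j$-th field of $x$. Write $w\sim w'$ if both sides of
$$\mathrm{next}_2(\mathrm{fd}(\mathrm{next}_1(w)))=\mathrm{fd}(\mathrm{next}_2(w'))$$
are defined and equal. The test requires $\min P\sim\min P'$. For all $w\in P$ and $w'\in P'$ with $w\sim w'$, it further requires that:

- both or neither carry $\#$;
- both or neither are last in their sets;
- their successors in $P$ and $P'$, if any, are again related by $\sim$.

By induction on ranks, any model passing the test spells a balanced word of $R$.

Conversely, take a balanced word of $R$, and use for every copy the model $H_k$, where $k$ is the length of the word. The copies may be shuffled arbitrarily on disjoint locations, as long as each keeps its own order and residues. Spell the accepting run with the lowest cells of the copies in $\Sigma$, and put their other cells above $z$.

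Place copy $1$ so that its cell $a_l$ is its first cell after the $l$-th element of $P$. Do the same with copy $2$ and $P'$. On the other side of the separating integer, interleave copies $1$ and $2$ in step, so that $b_l$ of copy $2$ immediately follows $b_l$ of copy $1$. Then $w\sim w'$ iff $w$ and $w'$ have the same rank, so the test is passed. The test uses no congruences, and Lemma 11 concludes the proof. ∎

## 8 Discussion

Theorems 9 and 22 show that, with arbitrary right-hand sides, no class of left-hand sides beyond the bounded ones can be decidable. The procedure of Theorem 9 equally decides any MSO property of windows. Thus, for a fixed left-hand side, disjunctions of symbolic heaps already reach the decidability boundary of full MSO. To handle more left-hand sides, one must restrict the right-hand side as well.

Three questions remain open.

- We have shown that boundedness of a single formula is semi-decidable, but not that it is decidable. The criterion for sets of rules is decidable.
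- The lower bound of Theorem 22 uses congruences on the right-hand side, as labels. Theorem 24 avoids them by using several copies of a predicate. We do not know whether they can be avoided for every single unbounded formula.
- Our procedure goes through MSO, and we claim no elementary complexity bound. It would be useful to find a goal-directed calculus, in the style of [8], that terminates on all bounded left-hand sides.
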